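\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,a4,parskip}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\qed}{\hfill\ensuremath{\Box}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{Elliptic surfaces with maximal singular fibre beyond the K3 case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximal fibres of complex elliptic surfaces over $\PP^1$ with Euler number
$12\chi$ are $I_{10\chi-1}$ and $I^*_{10\chi-6}$. For every $\chi$ we determine
exactly the odd characteristics in which there are as many separable surfaces
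with such a fibre as over $\C$. For Euler numbers below $p^2$, outside a short
range, we find the maximal fibres in characteristic $p\ge5$ and all cases of
uniqueness. Euler number $36$ is settled for all $p\ge5$.
\end{abstract}

\section{Introduction}

The classification of Kodaira and Tate \cite{Tate} contains two infinite series
of singular fibres, $I_n$ and $I_n^*$. Once the Euler number $e$ of an elliptic
surface over $\PP^1$ is fixed, one can ask for the largest possible $n$ and for
the surfaces attaining it. To treat both series together, we say that a fibre
has \emph{order} $M$ and \emph{index} $n$ if it has type $I_n$ and $e=6M$, or
type $I_n^*$ and $e=6M+6$. The K3 case is $M=3,4$.

Over $\C$ the maximal index is $5M-1$. By work of Stothers \cite{St} and Shioda
\cite{Sh}, the surfaces attaining it correspond to the plane trees with $M-1$
trivalent vertices and $M+1$ leaves. Their number is
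\[
\St(M)=1,\ 1,\ 1,\ 1,\ 4,\ 6,\ 19,\ 49,\ \dots
\]
Sch\"utt and Schweizer \cite{SS1} proved that for $M=3,4$ there is still exactly
one surface with maximal fibre in every odd characteristic. In \cite{SS2} they
showed that for larger $M$ inseparable surfaces can exceed the complex bound,
and they obtained uniqueness when the discriminant has the least possible
degree.

Our first result determines, for all Euler numbers, when the complex
classification survives in odd characteristic. Put $M_p=\lceil (p+5)/6\rceil$
for $p\ge31$, and
\[
\begin{array}{c|ccccccccc}
p&3&5&7&11&13&17&19&23&29\\ \hline
M_p&5&5&7&11&5&10&7&9&11
\end{array}
\]

\begin{Theorem}\label{thm1}
Let $k$ be algebraically closed of odd characteristic $p$, and let $M\ge1$. Up
to isomorphism there are at most $\St(M)$ separable elliptic surfaces over $k$
with a fibre of order $M$ and index $5M-1$. There are exactly $\St(M)$ if and
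only if
\[
p\nmid 5M-1\quad\text{and}\quad M<M_p .
\]
\end{Theorem}

Equivalently, this gives the exact set of odd primes at which one of Stothers'
surfaces of order $M$ has bad reduction. Good reduction for $p>6M$ follows from
Grothendieck's theory \cite{SGA}, and Zannier \cite{Za} gave a finer sufficient
criterion for covers of this kind. The main content of Theorem~\ref{thm1} is
therefore its converse direction, together with the small primes.

Next we allow inseparable surfaces and decide uniqueness. For $p\ge5$ put
\[
\kappa=\Bigl\lfloor\frac{12M-6}{2p+1}\Bigr\rfloor\ \text{ if }p\equiv1\bmod3,
\qquad
\kappa=\Bigl\lfloor\frac{6M-6}{p+1}\Bigr\rfloor\ \text{ if }p\equiv2\bmod3 .
\]

\begin{Theorem}\label{thm2}
Let $p\ge5$ and $6M<p^2$. Assume one of the conditions
\[
\text{\rm(a) } p\kappa\ge5M-1,\qquad \text{\rm(b) } M<M_p,\qquad
\text{\rm(c) } p>3M .
\]
Then the maximal index of a fibre of order $M$ is $\max(5M-1,\,p\kappa)$. The
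surface attaining it is unique if and only if either $M\le4$, or {\rm(a)} holds
and
\begin{align*}
p\equiv1\bmod 3,&\quad
M\in\Bigl\{\frac{p+5}6,\ \frac{p+2}3,\ \frac{5p+7}6,\ p+1,\ \frac{5p+4}3,\
\frac{7p+5}3\Bigr\},\\
\text{or}\quad p\equiv2\bmod 3,&\quad M=\frac{p+7}6 .
\end{align*}
\end{Theorem}

For $M=3,4$ this is the theorem of \cite{SS1} in characteristic $p\ge5$. The
next Euler number can be treated without further hypotheses.

\begin{Theorem}\label{thm3}
For Euler number $36$ and $p\ge5$, the maximal fibres and the numbers of
surfaces attaining them are as follows.
\[
\begin{array}{c|ccccc}
p&5&13&29&31&\text{other}\\ \hline
\text{type, number}&I_{29},\,4&I_{29},\,4&I_{29},\,1&I_{31},\,1&I_{29},\,6\\
\text{type, number}&I^*_{25},\,1&I^*_{26},\,1&I^*_{24},\,4&I^*_{24},\,4&
I^*_{24},\,4
\end{array}
\]
\end{Theorem}

One would like to have Theorem~\ref{thm2} for all $p$ and $M$, and we do not
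achieve this. For $p\ge29$, the undecided orders below $p^2/6$ all lie between
$p/3$ and $p+1$; see Remark~\ref{rem}.

Sections \ref{s:sep}--\ref{s:good} treat separable surfaces, inseparable
surfaces and good reduction. In Section~\ref{s:bad} we detect bad reduction by
a $p$-adic maximum principle, applied to approximate solutions of a
differential equation. The last two sections estimate the number of surfaces
that survive.

\textbf{Conventions:} Elliptic surfaces are fibred over $\PP^1$ with a section,
and isomorphisms may act on the base. A surface is separable if its $j$-map is.
Throughout, $K=5M-1$. We fix a complete algebraically closed non-archimedean
field $L$ of characteristic $0$ with valuation ring $\OO$, residue field $k$
and $v(p)=1$. Bars denote reduction. We use freely that covers of $\PP^1$ of
degree less than $p$ are classified as over $\C$ \cite[Exp.~XIII]{SGA}.

\section{Separable surfaces in odd characteristic}\label{s:sep}

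As in \cite{SS1}, a surface with a fibre of order $M$ and index $n>0$ at
$\infty$ can be written as
\begin{equation}\label{eq:W}
Y^2=X^3+AX^2+BX+C,
\end{equation}
with $A$ monic of degree $M$, $\deg B<2M$ and $\deg C<3M$. Here
$n=6M-\deg\Delta$, where
\[
\Delta=A^2B^2-4B^3-C\,(4A^3-18AB+27C).
\]
A unique translation of $X$ by a polynomial of degree less than $M$ gives
$\deg B<M$, which we assume from now on. The equation is then unique up to
affine substitutions of $t$, followed by the rescaling that keeps $A$ monic.
If $n\ge K$, then $\deg C\le M-2$. Put
\begin{equation}\label{eq:fg}
f=A^2-3B,\qquad g=A^3-\tfrac92AB+\tfrac{27}2C,\qquad
h=f^3-g^2=\tfrac{27}4\Delta .
\end{equation}
Outside characteristic $3$ this identifies the equations \eqref{eq:W} with
\emph{pairs} of order $M$: monic $f,g$ of degrees $2M,3M$ with $h\neq0$. The
index is the vanishing order of $F-1$ at $\infty$, where $F=f^3/g^2$. We call
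separable pairs of index $K$ \emph{extremal}.

\begin{Lemma}\label{lem:sep}
If \eqref{eq:W} is separable and $n\ge K$, then $n=K$, $p\nmid K$, and $\Delta$
is squarefree.
\end{Lemma}

\emph{Proof:} Let $p\ne3$. The function $F'/F=(3f'g-2fg')/fg$ is non-zero and
has only simple poles. It vanishes at $\infty$ to order at least $n+1$, with
equality exactly when $p\nmid n$. Hence $n=K$, $p\nmid K$, and $fg$ is
squarefree. Writing $h=cH$ with $H$ monic, we get $3f'g-2fg'=-Kc$. The identity
\begin{equation}\label{eq:id}
g\,(3f'g-2fg')=fh'-3f'h
\end{equation}
now gives
\begin{equation}\label{eq:g}
Kg=3f'H-fH',
\end{equation}
so $H$ is squarefree.

For $p=3$ we have $j=A^6/\Delta$ and $\Delta'=-A\,(B(AB)'+A^2C')\ne0$. Thus
$\deg\Delta=M+1$ is prime to $3$, hence so is $K$, and the bracket is a non-zero
constant. So $A$ is coprime to $B$, hence to $\Delta$, and $\Delta$ is
squarefree. \qed

Conversely, an index prime to $p$ forces separability. Assume $p\nmid K$. Let
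$\Sc$ be the scheme over $\Z_{(p)}$ of all $(A,B,C)$ as above, with
$\deg C\le M-2$, such that $\Delta$ is monic of degree $M+1$ and $\Delta(0)=0$.

\begin{Lemma}\label{lem:et}
The scheme $\Sc$ is \'etale over $\Z_{(p)}$.
\end{Lemma}

\emph{Proof:} There are $3M-1$ equations in as many unknowns, so it suffices to
show that tangent vectors to the fibres vanish. Outside characteristic $3$,
write $F=\prod(t-x_i)^{a_i}$ with $a_i\in\{3,-2\}$. A tangent vector gives
$\sum a_i\dot x_i/(t-x_i)=O(t^{-5M})$. This sum is thus a constant multiple of
$F'/F$, so all $\dot x_i$ agree. They vanish because the simple root $0$ of
$\Delta$ is fixed.

In characteristic $3$, the polynomial
$\dot\Delta=-A\,(\dot AB^2+AB\dot B+A^2\dot C)$ has degree at most $M$ and
vanishes at $0$, whereas $A(0)\ne0$. So $\dot\Delta=0$. Since $A$ and $B$ are
coprime, this gives in turn $\dot A=0$, $\dot B=0$ and $\dot C=0$. \qed

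By Hensel's lemma, $\Sc(k)=\Sc(\OO)\subset\Sc(L)$. Two points define isomorphic
surfaces exactly when they differ by $t\mapsto\zeta t+\beta$ with $\zeta^K=1$
and $\Delta(\beta)=0$, and these substitutions lift uniquely. Hence the
isomorphism classes over $k$ inject into the $\St(M)$ classes over $L$, with the
same stabilisers $\Aut$. We call the classes in the image \emph{good} and the
others \emph{bad}. This proves the inequality in Theorem~\ref{thm1}, and
Lemma~\ref{lem:sep} settles the case $p\mid K$.

The \emph{mass} of a set of classes is $\sum1/|\Aut|$. Let $\mu_p(M)$ be the
mass of the good classes. Counting trees with a marked leaf shows that the
total mass is $\mu_0(M)=C_{M-1}/(M+1)$, where $C_i$ denotes the Catalan numbers.
We put $R(0)=1$ and
\[
R(M)=(5M-1)\,\mu_0(M)=2,\ 3,\ 7,\ 19,\ 56,\ 174,\ \dots\qquad(M\ge1).
\]

\section{Inseparable surfaces in characteristic $p\ge5$}\label{s:insep}

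For a power $q>1$ of $p$ define
\[
M(q,\kappa)=
\begin{cases}
\frac{q-1}6\,\kappa+\lceil\frac{\kappa+2}4\rceil,& q\equiv1\bmod3,\\[2pt]
\frac{q+1}6\,\kappa+1,& q\equiv2\bmod3 .
\end{cases}
\]
The integer in Theorem~\ref{thm2} is the largest $\kappa$ with
$M(p,\kappa)\le M$. The next result refines the base change constructions of
\cite{SS2}.

\begin{Proposition}\label{prop:insep}
Consider pairs of order $M$, inseparability degree $q$ and index $q\kappa$.
\begin{enumerate}
\item[\rm(i)] They can only exist if $M\ge M(q,\kappa)$.
\item[\rm(ii)] Let $q>5$, $1\le\kappa<p$ and $M\ge M(q,\kappa)$. Suppose that
$M=M(q,\kappa)$, and that either $\kappa=1$, or $q\equiv1\bmod3$ and
$\kappa\in\{2,5,6,10,14\}$. Then there is exactly one class, and its Weierstrass
equation is minimal. In all other cases there are at least two classes with
minimal equation.
\end{enumerate}
\end{Proposition}

\emph{Proof:} Write $F=G^q$. Let $G$ have degree $d$, and let $s$ be the number
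of its distinct zeroes and poles. Then $d\ge\kappa$, and considering $G'/G$
gives $s\ge\kappa+1$. If $f,g,G$ have orders $i,j,b$ at a point $x$, then
$3i-2j=qb$. With $\epsilon_x=\min(3i,2j)$ we have $6M=qd+\sum\epsilon_x$. Call
$x$ \emph{untwisted} if $\epsilon_x<6$; in this case $b$ determines $(i,j)$. Let
$b^\pm=\max(\pm b,0)$, and let $\delta_x$ be $1$ if $b\ne0$ and $0$ otherwise.

Suppose $q\equiv1\bmod3$ and put
$\theta_x=\epsilon_x+b^++\frac32b^--3\delta_x$. Then
\begin{equation}\label{eq:ex1}
6M-(q+\tfrac12)\kappa-3=(q-\tfrac52)(d-\kappa)+3(s-\kappa-1)+\sum\theta_x .
\end{equation}
Since $j\equiv b\bmod 3$ and $i\equiv b\bmod2$, an untwisted point has
$\theta_x=0$ if $b\in\{0,1,3,-2\}$, and $\theta_x=\frac32$ if $b=-1$. All other
points have $\theta_x\ge3$.

Suppose $q\equiv2\bmod3$ and put $\theta_x=\epsilon_x+2b^++3b^--6\delta_x$. Then
\begin{equation}\label{eq:ex2}
6M-(q+1)\kappa-6=(q-5)(d-\kappa)+6(s-\kappa-1)+\sum\theta_x .
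\end{equation}
Here $\theta_x\ge0$, with equality exactly at the untwisted points with
$-2\le b\le3$. This proves (i).

For (ii), note that every $G$ with $G(\infty)=1$ comes from exactly one
everywhere untwisted pair, and this pair is minimal. The functions with
$d=\kappa$ and $s=\kappa+1$ are the three point covers belonging to bicoloured
plane trees with $\kappa$ edges. Let $M=M(q,\kappa)$.

If $q\equiv2\bmod 3$, then by \eqref{eq:ex2} we are counting trees with black
valencies at most $3$ and white valencies at most $2$. There is one for
$\kappa=1$, and there are two for $\kappa=2$. For $\kappa\ge3$ there are a path
and a tree with one trivalent vertex.

If $q\equiv1\bmod 3$, put $\nu=\lceil(\kappa+2)/4\rceil$. The left side of
\eqref{eq:ex1} is $\frac32(4\nu-2-\kappa)$. For $\kappa=4\nu-2$ we obtain the
trees with $\nu-1$ trivalent vertices and $\nu+1$ leaves, with a white vertex
inserted in each edge. There are $\St(\nu)$ of them. For $\kappa=4\nu-3$ one
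black leaf is removed, which gives $C_{\nu-1}$ trees. These numbers equal $1$
exactly for the listed $\kappa$. For $\kappa=4\nu-4$ or $4\nu-5$, take
$d=\kappa$, with $\nu-2$ triple zeroes and the other zeroes simple, at most one
simple pole and the other poles double, and one further simple branch point. Such
covers exist, since every polynomial ramification datum satisfying the Hurwitz
formula is realisable \cite{Thom}. They have order $M$ by \eqref{eq:ex1}, and
moving the branch point gives infinitely many classes.

Finally, if $M>M(q,\kappa)$, replace one of these pairs by $(a^2f,a^3g)$ with
$a$ general. This again gives infinitely many minimal classes. \qed

We record two numerical consequences. First, evaluating $M(q,\kappa)$ shows that
\begin{equation}\label{eq:Mp}
\text{every pair of order $M<M_p$ has }\deg h\ge M+1 .
\end{equation}
Indeed, $M(q,1)\ge M_p$ if $p\ge31$ or $q\ge p^2$. For $q=7,11,13,17,19,23,29$,
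the inequality $q\kappa\ge5M(q,\kappa)$ first holds at $\kappa=5,5,2,3,2,2,2$
respectively, where $M(q,\kappa)=M_q$. For $q=5$ it never holds.

Secondly, if $K=p\kappa'$, then $M(p,\kappa')\le M$, so condition (a) holds.
The inequality reads $\kappa'(2p-5)\ge18$ for $p\equiv1\bmod3$ and
$\kappa'(p-5)\ge24$ for $p\equiv2\bmod3$. Both follow from
$p\kappa'\equiv4\bmod5$.

\section{Good reduction}\label{s:good}

Let $p\ge5$, and let $(f,g)$ be a coprime pair over an algebraically closed
non-archimedean field with residue field $k$. Take the smallest closed disc
containing the roots of $fg$, make it the unit disc, and reduce. If
$\bar f^3\ne\bar g^2$, call the disc \emph{terminal}. Otherwise $\bar f=a^2$ and
$\bar g=a^3$, where $a$ has at least two distinct roots. For each root of $a$,
repeat the procedure with the roots of $fg$ in its residue disc. At each step we
divide $(f,g)$ by a suitable $(u^2,u^3)$ so that both reductions are monic.

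We end with disjoint terminal discs. They carry reduced pairs of orders $M_i$
with $\sum M_i=M$, and the number of roots of $h$ in each of them is the degree
of the corresponding $\bar f^3-\bar g^2$.

\begin{Proposition}\label{prop:good}
If $p$ is odd, $p\nmid K$ and $M<M_p$, then all classes of order $M$ are good.
\end{Proposition}

\emph{Proof:} Let $p\ge5$ and take an extremal pair over $L$. By \eqref{eq:Mp},
the $i$th terminal disc contains at least $M_i+1$ of the $M+1$ roots of $h$. So
there is a single terminal disc, and its reduced pair has index $K$. For $p=3$,
the orders $3$ and $4$ are covered by the existence statement of
\cite[Theorem~1]{SS1}, and order $1$ by $Y^2=X^3+tX^2+X$. \qed

\section{Bad reduction in odd characteristic}\label{s:bad}

Throughout this section $p\nmid K$. Following an idea of van Hoeij and Vidunas
\cite[\S5.2]{HV}, we describe extremal pairs by two polynomials of small degree.
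Let $H$ be monic of degree $M+1$, and let $Z=12M(2M-1)\,t^{M-1}+\cdots$. Define
monic polynomials $f,g$ and a polynomial $E$ by
\begin{equation}\label{eq:HZ}
K^2f=H'^2+HZ,\quad Kg=3f'H-fH',\quad E=Z^2+2H''Z-H'Z'-6K^2f''.
\end{equation}
Then $Q=(f^3-g^2)/H$ is a polynomial of degree less than $K$. Expanding gives
$K^3(Kf^2-2Hg'+H'g)=H^2E$, and therefore
\begin{equation}\label{eq:Q}
K^3Q'=gE .
\end{equation}
In particular $\deg E\le2M-3$.

In characteristic $0$, a solution of $E=0$ has constant $Q$. If $Q\ne0$, it is
an extremal pair. If $Q=0$, then $f=a^2$, $g=a^3$ and $(H/a^6)'=-K/a^5$. The
degree of $H/a^6$ is then $5M$ minus the number of distinct roots of $a$. As
this function vanishes to order $K$ at $\infty$, both $a$ and $H$ are powers of
the same linear form.

Put $N=\lfloor\log_pK\rfloor+v(27)$.

\begin{Proposition}\label{prop:max}
Suppose that $H,Z\in\OO[t]$ satisfy $v(E)>N$ and $v(f^3-g^2)>v(27)$, and that
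$\bar f\bar H$ has two distinct roots. Then there is a bad class of order $M$.
\end{Proposition}

\emph{Proof:} Translate so that $H(0)=0$, and call the resulting point $x_0$.
Some non-leading coefficient $u$ of $H$ or $Z$ is a unit at $x_0$. The
conditions $H(0)=0$ and $E=E(x_0)$ are $2M-1$ equations in $2M$ unknowns. So
they hold on an irreducible closed affine curve through $x_0$. Let $\Gamma$ be
its smooth complete model, viewed as a Berkovich curve \cite{Be}, and let $T$ be
a connected component of $\{|u|\ge1\}\subset\Gamma$ through a point above $x_0$.
Either $u$ is constant and $T=\Gamma$, or $u$ is finite and maps $T$ onto the
disc $\{|u|\ge1\}\subset\PP^1$. In both cases $T$ contains a point $P$ at
infinity.

By \eqref{eq:fg}, the coefficients of $A,B,C$ are weighted homogeneous
polynomials over $\Z[1/6K]$ in those of $H,Z$. Map $\Gamma$ to the weighted
projective space whose coordinates are the free coefficients of all five
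polynomials. The image of $P$ satisfies $E=0$ and $H(0)=0$, so it is an extremal
pair.

Rescale a point of $T$ so that its coordinates are integral and one of them is a
unit. Since $|u|\ge1$, this does not enlarge $E$. Hence \eqref{eq:Q} gives
$v(Q-Q(0))>v(27)$. As $27\Delta=4QH$, the reduction of the point lies in the
closed set
\[
W=\{\,\Delta=\delta H,\ \ H(0)=0,\ \ K^2(A^2-3B)=H'^2+HZ\,\},
\]
where $\delta$ is the coefficient of $t^{M+1}$ in $\Delta$. By
Lemma~\ref{lem:et} the open subset $\{\delta\ne0\}$ of $W$ is finite, hence also
closed. Reduction is anticontinuous, so the preimage of this subset is open and
closed in $T$. It does not contain $x_0$, so it does not contain $P$. Thus $P$
is bad. \qed

To find such points $x_0$, let $a\in\OO[t]$ be monic of degree $M$, and let
$\phi=t^{-K}+\cdots\in L((1/t))$ be the primitive of $-K/a^5$. The series
\[
H_\infty=a^6\phi,\qquad Z_\infty=12Ka'-36\,a^4a'^2\phi
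\]
give $f=a^2$, $g=a^3$ and $E=0$ in \eqref{eq:HZ}. By the \emph{tail} of a series
we mean its terms of negative degree. Proposition~\ref{prop:max} applies to the
polynomial parts of $H_\infty$ and $Z_\infty$ under the following conditions:
\begin{enumerate}
\item[(A)] $\phi$ is integral, and $\bar\phi$ is not of the form
$(t-\beta)^{-K}$;
\item[(B)] the tails of $a^6\phi$ and $36\,a^4a'^2\phi$ have valuation greater
than $N$.
\end{enumerate}

Choose $M'\le M$ and $1\le m<p$ such that $D=5M'-1+m$ satisfies
$\varepsilon:=v(D/5)\ge1$. If $M'<M$, assume
\begin{equation}\label{eq:cop}
p\nmid K(K+1)\cdots(K+m-1).
\end{equation}
Let $s\mid m$, and let $a_0\in\Z[t]\cap t^{M'}\Z[t^{-s}]$ be monic of degree
$M'$. Write $a_0^{-5}=\sum\alpha_wt^{-5M'-w}$ and assume $v(\alpha_m)=v(5)$.
Unless stated otherwise we take $a_0=t^{M'}+t^{M'-m}$ and $s=m$. Put
\[
b(w)=\Bigl\lceil\frac ws\Bigr\rceil\frac{s\varepsilon}m
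-\max\{v(i):5M'\le i<5M'+w\}.
\]

\begin{Lemma}\label{lem:app}
Suppose $b(w)\ge0$ for all $w>m$. Then there is $\sigma$ with
$v(\sigma)\ge\varepsilon/m$ such that
\[
a=a_1\cdot(t-1)^{M-M'},\qquad a_1=\sigma^{M'}a_0(t/\sigma),
\]
satisfies {\rm(A)}. The tails of $a^6\phi$ and $a^4a'^2\phi$ have valuation at
least $\min_{w\ge M'+2}b(w)$ and $\min_{w\ge M'}b(w)$ respectively.
\end{Lemma}

\emph{Proof:} If $M'=M$, take $\sigma^m=D/5$. Then
$\phi=\sum K\alpha_w\sigma^wt^{-K-w}/(K+w)$ is integral, and the coefficient of
$t^{-D}$ is a unit. In this case put $\phi_0=\phi$ and $\phi_1=0$.

Let $M'<M$ and $r=5(M-M')-1$. For $|\sigma|<1$, the residue of $a^{-5}dt$ at $1$
is
\[
\pm\sum_w\alpha_w\binom{K-1+w}{r}\sigma^w .
\]
The coefficient of $\sigma^m$ divided by the constant term equals
$\alpha_m\prod_{i=0}^{m-1}(K+i)/(5M'+i)$, which has valuation $-\varepsilon$. By
the Newton polygon, the series has a zero $\sigma$ with
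$v(\sigma)\ge\varepsilon/m$. Integrating the partial fraction decomposition of
$-K/a^5$ now gives $\phi=\phi_0+\phi_1$. Here $\phi_1$ is a polynomial of degree
$r$ in $1/(t-1)$, and $\phi_0'$ is the tail of the expansion of $-K/a^5$ on
$|\sigma|<|t|<1$. Hence, for $w\ge1$, the coefficient of $t^{1-5M'-w}$ in
$\phi_0$ has valuation at least $b(w)$. The same bound holds when $M'=M$.

Suppose $\phi_0$ or $\phi_1$ is not integral. Divide by the largest coefficient
and reduce. This yields a non-zero rational function with zero derivative and
degree at most $D+r=K+m-1$. Its order at $\infty$ is a multiple of $p$ and at
least $K$, contrary to \eqref{eq:cop}. As $\bar a$ has two roots, (A) follows.

The products $a^6\phi_1$ and $a^4a'^2\phi_1$ are polynomials. The coefficients
of $t^{M'+1-w}$ in $a_1^6\phi_0$, of $t^{M'-w}$ in $a_1^5a_1'\phi_0$ and of
$t^{M'-1-w}$ in $a_1^4a_1'^2\phi_0$ have valuation at least $b(w)$. Multiplying
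by integral polynomials gives the bounds on the tails. \qed

\emph{Proof of Theorem~\ref{thm1}:} By Section~\ref{s:sep} and
Proposition~\ref{prop:good}, it remains to achieve (A) and (B) whenever
$M\ge M_p$ and $p\nmid K$.

\textbf{1st case:} $M\ge p$, and $M\ge9$ if $p=3$. Let $M'=p^\varepsilon$ be the
largest power of $p$ not exceeding $M$, and let $m=1$. Then
\[
b(w)\ge w\varepsilon-\lfloor\log_p(5p^\varepsilon+w)\rfloor .
\]
The right side is non-decreasing in $w$. It is at least $\varepsilon-1$ at
$w=2$, and at least $(p^\varepsilon-1)\varepsilon-1$ at $w=M'$. The latter
exceeds $N$, because $N\le\varepsilon+1$ for $p\ge5$ and $N\le\varepsilon+5$ for
$p=3$.

\textbf{2nd case:} $p=3$ and $M=6,7$. Here $N=6$ and $v(36)=2$, and we take
$M'=M$. For $M=7$ let $m=2$, so that $\varepsilon=2$. Then $b(w)\ge6$ for
$w\ge7$ and $b(w)\ge8$ for $w\ge9$. For $M=6$ let $m=1$. Then $b(w)\ge5$ for
$w\ge6$ and $b(w)\ge7$ for $w\ge9$. At $w=8$ the only denominator of valuation
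$2$ is $K+7=36$. Since $3$ divides $\alpha_7=-330$, the bound $7$ holds there
too. For both orders $b(w)\ge0$ when $w>m$.

\textbf{3rd case:} $M_p\le M<p$. Then $p\ge13$ and $N\le1$. All choices below
have $D\le5p$, so the standard $a_0$ gives
\[
b(w)\ge\min(\lceil w/m\rceil-1,\,2).
\]
If $5M\le p$, then $N=0$, and $M'=M$, $m=p-K<M$ works.

Otherwise it suffices to have $2m<M'$. For $p\ge31$ take $D=p$ and
$M'=\lfloor p/5\rfloor$, so that $m\le5$. For $p=13,17,19,23,29$ take $M'=M_p$
and $m=2,2,4,2,4$ respectively. If $M'<M$ and \eqref{eq:cop} fails, then
$p\mid K+m'$ for some $1\le m'<m$, and we use $(M,m')$ instead. The inequality
$2m<M'$ holds for all these choices, except for $m=4$ with $(p,M')=(19,7)$ or
$(43,8)$.

In these two cases take $s=2$ and
\[
a_0=t^7+t^5-t^3\qquad\text{resp.}\qquad a_0=t^8+t^6+12\,t^4 .
\]
Then $\alpha_4=20$ resp.\ $-45$ is a unit. Moreover $b(w)>0$ for $w>4$, and
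$b(w)\ge\frac32$ for $w\ge9$. For $w=7,8$, every term of $\phi_0$ other than the
one in $t^{-D}$ contributes with valuation at least $2$. That term enters only
through the coefficient of $t^{6M'-6}$ in $a_1^4a_1'^2$ and, if $p=19$, the
coefficient of $t^{37}$ in $a_1^5a_1'=(a_1^6)'/6$. The former is $19^2\sigma^4$
resp.\ $43\cdot108\,\sigma^4$, and the latter is divisible by $19\sigma^4$. So
these contributions also have valuation at least $2$. \qed

\section{Wild ramification and Euler number $36$}\label{s:wild}

From now on $p\ge5$. We use a version of the local--global principle of formal
patching; compare \cite[\S1]{Sa}. Let $\Lambda$ be a complete discrete valuation
ring with uniformiser $\pi$ and residue field $k$, enlarged when necessary. Let
$\bar\phi\in k(t)$ be separable, and let $\Sigma\subset\PP^1(k)$ be a non-empty
finite set containing its ramification points.

A \emph{global lift} is a rational function with reduction $\bar\phi$ which
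defines a morphism to $\PP^1_\Lambda$ near every closed point outside $\Sigma$.
A \emph{local lift} at a point of $\Sigma$ with coordinate $s$ is an element of
$\Lambda[[s]]_{(\pi)}$ reducing to the germ of $\bar\phi$. Both are taken modulo
coordinate changes which are trivial modulo $\pi$.

\begin{Lemma}\label{lem:patch}
Restriction is a bijection between global lifts and collections of local lifts
at the points of $\Sigma$.
\end{Lemma}

\emph{Proof:} The map $\bar\phi$ is \'etale on $\PP^1\setminus\Sigma$ and on the
punctured formal discs at $\Sigma$. Modulo each power of $\pi$, its lifts there
are therefore unique up to unique isomorphism. So any local lifts glue in
exactly one way to the lift on $\PP^1\setminus\Sigma$. The result is a
meromorphic function on a smooth formal deformation of $\PP^1$. This deformation
is trivial, and the function is rational by formal GAGA. \qed

We apply this to the primes in the following table, where $D=5M_p-1+m$.
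\[
\begin{array}{c|ccccccc}
p&5&13&31&37&41&43&47\\ \hline
M_p&5&5&6&7&8&8&9\\
D&25&26&31&37&41&43&47\\
m&1&2&2&3&2&4&3\\
\gamma&1&1/2&1&1&8&1&9
\end{array}
\]

\begin{Lemma}\label{lem:gamma}
For these primes, the bad classes of order $M_p$ have mass $\gamma$.
\end{Lemma}

\emph{Proof:} By \eqref{eq:Mp}, a bad pair of order $M=M_p$ has a single terminal
disc. By Proposition~\ref{prop:insep} it reduces to the unique pair of index
$D$.

For $p=5$ this is $f=t(t-1)^9$, $g=t^{14}(t-1)$, which has no non-trivial
automorphism. The four trees for $M=5$ have automorphism groups of orders
$1,2,2,3$, and these groups reduce faithfully. So only the first class can be
bad, and it is bad by Theorem~\ref{thm1}.

For $p=13$ the reduced pair is $f=(t^2-1)^5$, $g=t^{13}(t^2-1)$. For $p\ge31$ it
is $f=t^i(t-1)$, $g=t^j(t-1)^{(p+3)/2}$, with $3i-2j=p$ and $j\in\{1,2\}$. We
compute the multiplicity of this point, much as Sugiyama \cite{Su} does over
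$\C$.

Label the roots $x_\nu$ of $fg$, with weights $a_\nu\in\{3,-2\}$, and group them
into blocks $I$ according to their reductions. Pick a root $z_I$ in each block,
and fix two of these at $0,1$, or at $\pm1$ if $p=13$. Writing
$F=\sum c_lt^{-l}$, we must solve $c_1=\dots=c_{K-1}=0$ in $K-1$ unknowns.
Modulo $p$, Newton's identities allow us to replace each $c_l$ with $p\nmid l$
by $\sum a_\nu x_\nu^l$.

Let $\mathfrak a$ be the ideal of the local ring generated by the forms
\[
\sum_{\nu\in I}a_\nu(x_\nu-z_I)^l,\qquad 1\le l<|I| .
\]
The analogous forms with $l\ge|I|$ lie in $\mathfrak{ma}$. Taylor expansion thus
expresses the power sums through the generators modulo $\mathfrak{ma}$, by a
square matrix. This matrix is invertible, because no non-zero derivative of
degree at most $5M-3$ is divisible by $\prod(t-\bar z_I)^{|I|-1}$. Indeed, for
two blocks this product has degree $5M-2$, and for $p=13$ it is
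$t^{12}(t^2-1)^5$, which is not a derivative. So the power sums generate
$\mathfrak a$.

No non-empty proper subset of a block has weight $0$ modulo $p$. By Vandermonde's
determinant, the forms of a block vanish only when all its roots coincide. Hence
$\mathfrak a$ has multiplicity $\prod(|I|-1)!$. For $p=13$ the middle block still
has a free position $z$, and $c_{13}=(2z)^{13}$ contributes a factor $13$.

The equations form a complete intersection, and their solutions in
characteristic $0$ are reduced. So the multiplicity counts labelled lifts.
Dividing by the number of labellings gives
\[
\gamma=\frac{(i+j-1)!}{i!\,j!}\quad(p\ge31),\qquad
\gamma=\frac{13\cdot12!\,(5!)^2}{2\cdot13!\,(5!)^2}\quad(p=13).
\]
These are the values in the table. \qed

\begin{Proposition}\label{prop:small}
We have $\mu_5(6)=\mu_{13}(6)=4$. For $31\le p\le47$ and $M_p<M\le10$ we have
$\mu_p(M)>1$.
\end{Proposition}

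\emph{Proof:} We allow $M=M_p$ as well. Normalise a bad pair so that the roots of
$fgh$ are integral and not all congruent. Then $h=cH$ with $|c|<1$, so
$\bar f=a^2$ and $\bar g=a^3$. By \eqref{eq:g}, the reduction of $\phi=H/f^3$
satisfies $\bar\phi'=-K/a^5$.

A root of $a$ of multiplicity $M_i$ is thus either a tame pole of $\bar\phi$ of
order $5M_i-1$, or a wild pole whose order is a multiple of $p$ between $5M_i$
and $6M_i$. There is a wild pole, since otherwise $\bar\phi=(t-\beta)^{-K}$ for
reasons of degree. Its residue disc contains at most $M_i$ roots of $h$. So
$M_i\ge M_p$ by \eqref{eq:Mp}, and there is only one wild pole.

Divisibility by $p$ forces this pole to have order $D$ and $M_i=M_p$, unless
$p=5$. For $p=5$ the same follows because terminal discs of total order $5$ or
$6$ contain at least $5$ or $7$ roots of $h$ respectively, by
Proposition~\ref{prop:insep}.

Place the wild pole at $0$. It is the only possible zero of $d\log\bar\phi$,
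which has order $m-1$ there. After scaling $t$ and $\phi$ we therefore have
\begin{equation}\label{eq:top}
t^D\bar\phi=\prod_{l=1}^m(1-y_lt)^{1-5M_l}=1+t^m+O(t^{m+1}),
\end{equation}
with distinct non-zero $y_l$, $M_l\ge0$ and $\sum M_l=M-M_p$. Up to coordinate
changes and scalars that are trivial modulo $\pi$, each bad class has
$m/|\Aut|$ such normalisations. The germ at $0$ is always isomorphic to
$t^{-D}(1+t^m)$. Indeed, as $m<p-1$, the substitution $t\mapsto t(1+ut^i)$
changes $t^D\bar\phi$ by $mu\,t^{m+i}$ plus higher terms.

Now apply Lemma~\ref{lem:patch}. We count lifts with triple poles, double points
above one value $1/c$ with $|c|<1$, a zero of order $K$, and no other
ramification. Let $n_0$ be the number of suitable local lifts at $0$, up to
scalars congruent to $1$. It does not depend on $M$ or $\bar\phi$, and the
choice of such a lift fixes $c$. At $\infty$ the local lift is unique. At a tame
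pole there are $R(M_l)$ local lifts: apply Lemma~\ref{lem:patch} to
$t^{1-5M_l}$, and note that all classes of order $M_l\le4$ are good. Thus
\[
m\,(\mu_0(M)-\mu_p(M))=n_0\sum_{\bar\phi}\prod_lR(M_l).
\]
For $M=M_p$ there is a single $\bar\phi$, so $n_0=m\gamma$.

For $M=6$, equation \eqref{eq:top} has one solution if $p=5$. It has two if
$p=13$, namely $y_2=4y_1$ with $-6y_1^2=1$. In both cases the bad mass is $2$,
and $\mu_0(6)=6$.

In general, B\'ezout's theorem allows at most $m!$ solutions of \eqref{eq:top}
for given $M_1,\dots,M_m$; they are isolated by Vandermonde's determinant. So the
bad mass is at most $\gamma$ times the coefficient of $w^{M-M_p}$ in
$(1+2w+3w^2+7w^3+19w^4+\cdots)^m$. These bounds are:
\[
\begin{array}{c|c|ccccc}
M&\mu_0(M)&p=31&37&41&43&47\\ \hline
7&33/2&4\\
8&143/3&10&6\\
9&143&26&21&32&8\\
10&442&75&65&80&36&54
\end{array}
\]
In each case $\mu_p(M)>1$. \qed

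\emph{Proof of Theorem~\ref{thm3}:} By Proposition~\ref{prop:insep}, inseparable
pairs of index at least $K$ occur for $M=5$ only if $(q,\kappa)=(25,1)$ or
$(13,2)$, and for $M=6$ only if $(q,\kappa)=(29,1)$ or $(31,1)$. Each is unique.
For $p=29$ and $M=6$ there is no separable one, by Lemma~\ref{lem:sep}. The other
entries follow from Theorem~\ref{thm1} and Proposition~\ref{prop:small}, since
the six trees for $M=6$ have no symmetries. \qed

\section{Index $5M-1$ in characteristic $p>3M$}\label{s:gap}

\begin{Proposition}\label{prop:gap}
If $3M<p<K$ and $M\ge11$, then $\mu_p(M)>1$.
\end{Proposition}

Put $\rho=K-p$. We study the variety $V$ over $k$ of monic triples $(f,g,H)$ of
degrees $2M$, $3M$, $M+1$ such that
\[
f^3-g^2=t^pH,\qquad f(0)\ne0 .
\]
By \eqref{eq:id} we have $3f'g-2fg'=-Kt^p$ on $V$, so $f$ and $g$ are coprime.
Let $\Gamma$ be the smooth complete model of the union of those components on
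which $f(0)$ is non-constant. We shall compare the poles and the zeroes of
$f(0)$.

\begin{Lemma}\label{lem:pole}
These components are curves, and $f(0)$ has degree at most $2MK\mu_p(M)$ on
$\Gamma$.
\end{Lemma}

\emph{Proof:} Consider a point of $V$ over an algebraic closure of $k((1/y))$
with $f(0)=y$.

Suppose a terminal disc, of radius $\varrho$, contains $0$. On this disc
$|fg|\ge\max(|y|^{5/2},\varrho^{5M})>\varrho^{p+1}$, so its reduced pair is
inseparable. The disc then contains at most $6M-p<p$ roots of $h$, contradicting
$t^p\mid h$.

Suppose next that a reduced pair has index at least $5M_i$. Then $\bar F$ is a
$p$th power, and the index is $p\ge5M_i$. A constant multiple of
$F'=-Kt^pF/fg$ reduces to $\bar F/\bar f\bar g$. Derivatives are characterised by
the vanishing of their $(p-1)$st derivative, so $1/\bar f\bar g$ is a derivative.
Since $\bar f\bar g$ has at least two distinct roots, partial fractions give a
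primitive of degree at most $5M_i-2<p$ vanishing at $\infty$. Its derivative
cannot vanish to order $5M_i$ there, a contradiction.

So each terminal disc contains at least $M_i+1$ roots of $H$. Hence there is only
one, and its reduced pair is extremal. Let $z$ be the mean of the roots of $f$,
choose $\eta$ with $z^\rho\eta^K=1$, and put $t=z(1+\eta s)$. Then $|\eta|<1$,
and the rescaled polynomials are integral and satisfy
\[
\tilde f^3-\tilde g^2=(1+\eta s)^p\tilde H,\qquad \tilde f\text{ centred}.
\]
There are $K\mu_p(M)$ possible reductions. By the tangent computation in
Lemma~\ref{lem:et}, each determines $\tilde f,\tilde g$ as power series in
$\eta$. It remains to solve $z^\rho\eta^K=1$ and $z^{2M}(1+O(\eta))=y$. This
system has $2MK$ solutions, all separable over $k((1/y))$. Dividing by the $K$
choices of $\eta$ gives the claim. \qed

\emph{Proof of Proposition~\ref{prop:gap}:} We have $p\ge37$. Put
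$M'=\min(M-5,M_p-1)$ and $M''=M-M'$. Then
\[
M'\ge6,\qquad M\le2M',\qquad 5\le M''<p/6 .
\]
Let $r=5M'-1$ and $\tau=p-r$, so that $\rho+\tau=5M''$.

We first need a plane trivalent graph with $2M''$ vertices, $M''$ faces of
degree $1$, and two further faces of degrees $\rho$ and $\tau$. Take a cycle with
$c_1$ stems inside and $c_2$ stems outside, each ending in a loop. Its two main
faces have degrees $4c_1+c_2$ and $c_1+4c_2$. Forking a stem adds $5$ to the
surrounding face. If $\min(\rho,\tau)\le4$, start with $c_1=0$ and
$c_2=\min(\rho,\tau)$. Otherwise start with one of the degree pairs
\[
(5,5),\ (6,9),\ (7,13),\ (8,17),\ (9,6),
\]
according to $\min(\rho,\tau)$ modulo $5$. This suffices because $\rho+\tau\ge25$.

As $6M''<p$, the graph defines a function $J_2$ over $k$ with triple poles and
double points above $1$. It has zeroes of orders $\tau$ at $0$ and $\rho$ at
$\infty$, and $M''$ further simple zeroes. The group $\Aut$ of scalings
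preserving $J_2$ has order at most $\rho$.

Now apply Lemma~\ref{lem:patch}, over a finite extension of $k[[\lambda]]$, to
\[
\bar\phi=t^p(1-t)^{-r},\qquad\Sigma=\{0,1,\infty\}.
\]
At $0$ take the constant lift. At $1$ use the rescalings of $\lambda^{-1}h/f^3$
for the extremal pairs of order $M'$ over $k$. By Proposition~\ref{prop:good}
this gives $R(M')$ local lifts. At $\infty$ the rescalings of $\lambda^{-1}J_2$
give $\tau/|\Aut|$ local lifts.

For each global lift $\phi$, move the zeroes of orders $p$ and $\rho$ to $0$ and
$\infty$. Then $\rho$ scalings of $t$ bring $\lambda\phi$ into the form
$t^pH/f^3$ with $(f,g,H)\in V$. Write this function as
$\alpha t^p(1+\beta t+\cdots)$. The coefficient $\beta$ determines the original
coordinate modulo $\pi$, so the points obtained are distinct. There are at least
$\tau R(M')$ of them.

Before the last scaling, $f$ has $2M'$ roots of absolute value $1$ and $2M''$ of
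absolute value $|\lambda|^{-1/\tau}$. The scaling makes the latter units. Hence
$|f(0)|=|\lambda|^{2M'/\tau}$. The rational function $\xi=\alpha/\beta^p$ is
invariant under coordinate changes fixing $0$, so it equals $\lambda/r$ at all
our points.

At most $\ord_P\xi$ of these points are centred at a given $P\in\Gamma$, and at
such a point $\ord_Pf(0)=\frac{2M'}\tau\,\ord_P\xi$. Thus $f(0)$ has degree at
least $2M'R(M')$. By Lemma~\ref{lem:pole},
\[
\mu_p(M)\ge\frac{M'R(M')}{MK}>\frac{R(M')}{20M'}\ge\frac{174}{120}>1 .
\]
This proves the proposition. \qed

\emph{Proof of Theorem~\ref{thm2}:} Since $6M<p^2$, every inseparable pair has
$q=p$, and $\kappa<p$. By Lemma~\ref{lem:sep} and Proposition~\ref{prop:insep},
the index is at most $\max(K,p\kappa)$.

If (a) holds, then $p\ge7$, and no separable surface has index $p\kappa$ by
Lemma~\ref{lem:sep}. Proposition~\ref{prop:insep}\,(ii) gives existence and the
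stated list. The only such cases with $M\le4$ are $(p,M)=(7,3)$ and $(19,4)$,
and both are in the list.

Suppose (a) fails. Then $p\nmid K$ by the end of Section~\ref{s:insep}. Under
(b) there are $\St(M)$ surfaces of index $K$, and $\St(M)=1$ exactly for
$M\le4$. If only (c) holds, then $p\ge31$ and $3M<p<K$.
Propositions~\ref{prop:small} and~\ref{prop:gap} then give at least two surfaces
of index $K$. \qed

\begin{Remark}\label{rem}\rm
For $p\ge29$ and $\kappa\ge6$ one has $5M(p,\kappa+1)-6\le p\kappa$. So (a) holds
for all $M\ge p+2$, and the orders below $p^2/6$ omitted from
Theorem~\ref{thm2} lie between $p/3$ and $p+1$. For these we have not proved
that index $5M-1$ is attained, since Lemma~\ref{lem:pole} uses $6M<2p$. Beyond
$p^2/6$ one would also need to know how many of the trees in
Proposition~\ref{prop:insep} with more than $p$ edges have good reduction.
\end{Remark}

\end{document}
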